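# Graph MBO and graph Allen–Cahn flow: a sharp graph-independent error bound and a common mean curvature limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd and van Gennip showed that the graph MBO scheme is the case τ = ε of a semi-discrete scheme for double-obstacle Allen–Cahn flow. They proved that this scheme converges to the flow as τ → 0, with the graph and ε fixed. We strengthen this link in two ways. First, on every graph the maximum-norm error at time t is at most (τ/ε)e^{t/ε}; both the order and the exponent are optimal. Second, on graphs approximating a manifold, the whole family 0 ≤ τ ≤ ε converges to mean curvature flow, with a rate uniform in τ for smooth flows, and also past singularities. In particular, while the flow is smooth, MBO and Allen–Cahn flow agree exactly outside a thin layer. The graph length scale need only be o(ε), and this condition is sharp. The results apply to random geometric graphs with polynomially small time steps.

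## 1. Introduction

### 1.1 Setting

Let $V$ be a finite set and
$$Lf(x)=\sum_{y\in V}c_{xy}\,(f(y)-f(x)),\qquad c_{xy}\ge0,\qquad P_t=e^{tL}.$$
The graph Laplacians of [1] are the operators $-L$ with $c_{xy}=\deg(x)^{-r}\omega_{xy}$, $r\in[0,1]$. For $u:V\to[0,1]$, let $\mathcal B(u)$ be the set of $\beta:V\to\mathbb R$ with $\beta\le0$ where $u>0$ and $\beta\ge0$ where $u<1$.

The double-obstacle Allen–Cahn flow is
$$\varepsilon(\partial_t-L)u=u-\tfrac12+\beta,\qquad \beta(t)\in\mathcal B(u(t))\ \text{ for a.e. }t. \tag{AC}$$
It has a unique Lipschitz, $[0,1]$-valued solution for each initial datum in $[0,1]^V$ (see [1], or [6, Ch. III] for general $L$). For $\lambda=\tau/\varepsilon\in(0,1]$, the semi-discrete scheme of [1] is
$$(1-\lambda)u_{n+1}+\tfrac\lambda2=P_\tau u_n+\lambda\beta_{n+1},\qquad \beta_{n+1}\in\mathcal B(u_{n+1}). \tag{SD}$$
For $\lambda=1$ this is the MBO scheme, with ties broken arbitrarily.

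For $\lambda\in(0,1]$, a *$\lambda$-solution* is a solution $u(n\tau)=u_n$ of (SD), and its *admissible times* are the times $n\tau$. For $\lambda=\tau=0$, it is a solution of (AC), and all $t\ge0$ are admissible. If $u$ is a $\lambda$-solution, so is $1-u$.

### 1.2 Previous results

**The scheme and the flow.** Budd and van Gennip [1] proved that (SD) converges to (AC) as $\tau\to0$, for a fixed graph and fixed $\varepsilon$. This was extended to mass conservation in [2] and to fidelity forcing in [3]. These convergence theorems give no rate and do not compare the trajectories at the MBO value $\tau=\varepsilon$. Following [9], the paper [1] asks for a link with mean curvature flow, and specifically for a graph version of the interface theorem of Chen and Elliott [7, Theorem 3.1].

**Mean curvature limits.** In the continuum, convergence is due to Evans [8] and Barles–Georgelin [4] for MBO, and to [7] for the double-obstacle equation. For discrete space, the best results I know are the following.

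- Nochetto and Verdi [13] treat a backward Euler finite element method for the double-obstacle equation with mesh size $h$. In our scaling they prove convergence for $\tau,h^2=o(\varepsilon^{3/2})$, and a rate $O(\sqrt\varepsilon)$ under stronger conditions.
- Misiats and Yip [12] prove that MBO on $h\mathbb Z^2$ converges for $h=C\tau^\gamma$ with $\gamma>1$. They find pinning and anisotropy when $h\sim\tau$.
- Laux and Lelmi [11] prove convergence of MBO, without a rate, on random geometric graphs with $N$ points and radius $h$ on a $k$-manifold. They assume $\tau\gg(\log N)^{-\alpha}$, conditions that force $h\lesssim\tau^{3/2}$, and an eigenvalue gap condition on the manifold. Their probability bound requires $Nh^{k+4}\to\infty$. They state the expectation that $h=o(\tau)$ should suffice.

A different scheme on random point clouds, the median filter, is analysed in [14].

### 1.3 New results

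**Theorem 1 (every graph).** Let $0<\tau\le\varepsilon$, and let $u_n$ and $u$ solve (SD) and (AC) with the same initial datum. Then
$$\|u_n-u(n\tau)\|_\infty\le\frac\tau\varepsilon\,e^{n\tau/\varepsilon}\qquad\text{for all }n\ge0 .$$
Conversely, for each $\varepsilon>0$ and $\mu\in(0,\frac14]$ there are a two-vertex graph and an initial datum such that, for all $\tau<\varepsilon$ and all $n$,
$$\|u_n-u(n\tau)\|_\infty\ge\min\Big\{\frac13,\ \frac{\mu^2}{8}\,\frac\tau\varepsilon\big(e^{(1-\mu)n\tau/\varepsilon}-1\big)\Big\}.$$

The upper bound does not depend on the graph or on $\|L\|$. It also covers the fidelity forcing of [3]. Indeed, the term $\mu_x(\tilde f_x-u(x))$ is produced by adding two absorbing vertices with values $1$ and $0$, reached from $x$ at rates $\mu_x\tilde f_x$ and $\mu_x(1-\tilde f_x)$.

To reach $\tau=\varepsilon$ and times $t\gg\varepsilon$ we use geometry. Let $M$ be a closed connected Riemannian manifold and $\mathcal L=\operatorname{div}\nabla+b\cdot\nabla$, with $b$ a smooth vector field. Let $V\subset M$ and $\theta,\delta\ge0$. We call $L$ *$(\theta,\delta)$-consistent* if, for all $x\in V$ and $f\in C^\infty(M)$,
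$$|Lf(x)-\mathcal Lf(x)|\le\theta[f]_1+\theta\delta[f]_2+\delta^2[f]_4,\qquad [f]_j=\max_{1\le i\le j}\ \sup_{\overline B(x,\delta)}|\nabla^if|. \tag{H}$$
Testing with bump functions shows that $c_{xy}=0$ when $\operatorname{dist}(x,y)>\delta$. A lattice of mesh $h$ on a flat torus satisfies (H) with $\theta=0$ and $\delta=Ch$. Put
$$\eta=\sqrt\varepsilon+\theta+\min\Big\{\frac\delta\varepsilon,\ \frac{\delta^2+\tau}{\varepsilon^{3/2}}\Big\}.$$

Let $(\Omega_t)$ be a smooth family of open sets with nonempty smooth boundaries. Let $\bar d(\cdot,t)$ be the signed distance to $\partial\Omega_t$, positive inside. We call $(\Omega_t)$ a *smooth flow* if $\partial_t\bar d=\mathcal L\bar d$ on $\partial\Omega_t$. This is mean curvature flow with transport term $-b$.

**Theorem 2 (uniform interface estimate).** For every smooth flow $(\Omega_t)_{0\le t\le T}$ there is a constant $C$, depending only on $M$, $b$ and the flow, with the following property. Let $L$ be $(\theta,\delta)$-consistent and $\lambda\in[0,1]$. Let $u$ be a $\lambda$-solution with $u(x,0)=1_{\Omega_0}(x)$ whenever $|\bar d(x,0)|\ge\eta$. Then, at all admissible times $t\le T$,
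$$u(x,t)=1_{\Omega_t}(x)\qquad\text{whenever }x\in V\text{ and }|\bar d(x,t)|\ge C\eta .$$
In particular, start MBO with $\tau=\varepsilon$ and Allen–Cahn flow from $1_{\Omega_0}$. For $\lfloor T/\varepsilon\rfloor$ steps they are equal at every vertex outside a layer of width $O(\sqrt\varepsilon+\theta+\delta/\varepsilon)$.

The case $\lambda=0$ is a graph version of the Chen–Elliott theorem. For the next result, let $\mathcal F(A)\subset M\times[0,\infty)$ denote the level set flow of a closed set $A$, recalled in Section 5.

**Theorem 3 (past singularities).** Let $\Omega\subset M$ be open. Let $u^j$ be $\lambda_j$-solutions starting from $1_\Omega$, for $(\theta_j,\delta_j)$-consistent operators, with $\lambda_j\in[0,1]$ arbitrary and $\eta_j\to0$. On every compact subset of $M\times[0,\infty)$ disjoint from $\mathcal F(M\setminus\Omega)$, we have $u^j=1$ for large $j$, wherever $u^j$ is defined. Likewise, $u^j=0$ for large $j$ on every compact set disjoint from $\mathcal F(\overline\Omega)$.

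**Corollary 4 (random geometric graphs).** Consider the graphs of Section 6, with $N$ points and radius $h$ on a $k$-manifold. The conclusion of Theorem 3 holds almost surely, for any choice of $0\le\tau\le\varepsilon$, provided that
$$\varepsilon\to0,\qquad h=o(\varepsilon),\qquad Nh^{k+2}/\log N\to\infty .$$
For $h=(\log N/N)^{3/(3k+8)}$ and $\varepsilon=h^{2/3}$, the layer in Theorem 2 almost surely has width $O\big((\log N/N)^{1/(3k+8)}\big)$.

For MBO this proves the scaling $h=o(\tau)$ expected in [11], throughout the regime $Nh^{k+2}\gg\log N$. I do not treat sparser graphs, or the spectrally truncated heat operator also considered in [11].

**Proposition 5 (sharpness).** There are $(0,\delta)$-consistent weighted cycles, with $\varepsilon\to0$ and $\delta/\varepsilon$ constant, on which Allen–Cahn flow converges to a nonstationary smooth flow, while MBO with $\tau=\varepsilon$ and the same initial datum never moves.

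**Methods.** Building barriers from a travelling wave and a distance function is classical [7, 13]. So is passing from smooth barriers to the level set flow [5, 10]. The main new ingredients are an exact travelling wave for (SD), with estimates uniform in $\lambda$, and a one-step estimate that loses only $\delta/\varepsilon$ in the velocity. The latter borrows the smoothing idea of Lindeberg's proof of the central limit theorem.

## 2. A comparison lemma and Theorem 1

A single step of (SD) can make an error of order $\lambda$ at an obstacle. As in the approximation of optimal stopping by stopping at discrete times, these errors do not add up.

**Lemma 6.** Let $u$ be a $\lambda$-solution, $\lambda\in[0,1]$. Let $w:[0,T]\to\mathbb R^V$ be Lipschitz, with $w\le1-\frac\lambda2$ and $w(0)\le\frac\lambda2+(1-\lambda)u(0)$. Suppose that for a.e. $t$,
$$\varepsilon(\partial_t-L)w\le w-\tfrac12-\tfrac\lambda2\qquad\text{at every vertex where }w>0 .$$
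Then $w(t)\le\frac\lambda2+(1-\lambda)u(t)$ at all admissible times $t\le T$.

*Proof.* If $\lambda=0$, put $\bar u=u$. Otherwise put
$$\bar u(n\tau+\varepsilon s)=\tfrac12+(1-\lambda+s)\big(P_{\varepsilon s}u_n-\tfrac12\big),\qquad0\le s<\lambda .$$
Then $0\le\bar u\le1$, and $\bar u=\frac\lambda2+(1-\lambda)u$ at admissible times. For $\lambda>0$, between the times $n\tau$ we have
$$\varepsilon(\partial_t-L)\bar u=\bar u-\tfrac12+(\lambda-s)\big(P_{\varepsilon s}u_n-\tfrac12\big)\ge\bar u-\tfrac12-\tfrac\lambda2 .$$
For $\lambda=0$ the same lower bound holds for a.e. $t$ wherever $\bar u<1$.

Let $E(t)=\max_x(w-\bar u)_+(x,t)$, so $E(0)=0$. If $E(t)>0$, then at a maximising vertex $w>0$, $\bar u<1$ and $L(w-\bar u)\le0$. Hence $\varepsilon E'\le E$ almost everywhere.

For $\lambda>0$, the jump of $\bar u$ at time $n\tau$ is $\lambda\beta_n$, by (SD). It is negative only where $u_n=1$, and there $\bar u(n\tau)=1-\frac\lambda2\ge w$. So $E$ has no upward jumps, and Gronwall's inequality gives $E\equiv0$. ∎

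*Proof of Theorem 1.* Let $w=u-\lambda e^{t/\varepsilon}+\frac\lambda2$, where $u$ solves (AC). Then $w\le1-\frac\lambda2$ and $w(0)=u_0-\frac\lambda2\le\frac\lambda2+(1-\lambda)u_0$. Where $w>0$ we have $u>0$, so $\beta\le0$ and
$$\varepsilon(\partial_t-L)w\le u-\tfrac12-\lambda e^{t/\varepsilon}=w-\tfrac12-\tfrac\lambda2 .$$
Lemma 6, applied to the scheme, gives $u(n\tau)-\lambda e^{n\lambda}\le(1-\lambda)u_n\le u_n$. The same argument for $1-u$ and $1-u_n$ completes the upper bound.

For the lower bound take $c_{12}=c_{21}=\mu/\varepsilon$ and write $v=2u-1$. The state $v=(1,y_0)$ with $y_0=-\mu/(1-\mu)$ is stationary for (AC). One step of (SD) maps $v$ to $P_\tau v/(1-\lambda)$, truncated to $[-1,1]$. The off-diagonal entry of $P_\tau$ is $p=\frac12(1-e^{-2\mu\lambda})\le\mu\lambda$. Since $1-2p>1-\lambda$, the iterates have the form $(1,y_n)$. The differences $e_n=y_0-y_n$ satisfy
$$e_{n+1}=\min\Big\{1+y_0,\ \frac{1-p}{1-\lambda}\,e_n+\frac{\mu\lambda-p}{(1-\mu)(1-\lambda)}\Big\}.$$
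Here $1+y_0\ge\frac23$, $\frac{1-p}{1-\lambda}\ge e^{(1-\mu)\lambda}$ and $\mu\lambda-p\ge\frac12\mu^2\lambda^2$. Summing the geometric series and using $e^{(1-\mu)\lambda}-1\le2\lambda$ gives the stated bound for the error $e_n/2$. ∎

## 3. Travelling waves of the scheme

On $\mathbb R$, let $g_s(z)=(4\pi s)^{-1/2}e^{-z^2/4s}$, $G_sf=g_s*f$ and $H=1_{[0,\infty)}$.

**Lemma 7.** Let $\lambda,\sigma\in(0,1]$. There are $\ell\in[0,2]$ and a probability measure on $I=[-\ell,\ell]$ whose distribution function $q$ satisfies
$$(G_\lambda q)(z+\sigma\lambda)\ge(1-\lambda)q(z)+\frac\lambda2+\frac{\sigma\lambda}{32}\qquad\text{for all }z\ge-\ell. \tag{1}$$
If $\lambda\le\frac12$, the measure has a density $p$, and for an absolute constant $C$,
$$p\le C,\qquad|p(z+a)-p(z)|\le C(|a|+\sqrt\lambda)\qquad\text{for all }z,a\in\mathbb R. \tag{2}$$

*Proof.* For $\lambda=1$ take $\ell=0$ and $q=H$; then (1) follows from $g_1(1)>1/32$. Now let $\lambda<1$.

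*Step 1: construction.* Put $\Lambda=(1-\lambda)e^{\sigma^2\lambda/4}\in[1-\lambda,e^{-3\lambda/4}]$. The operator $1_IG_\lambda1_I$ on $L^2(\mathbb R)$ is compact and self-adjoint, with nonnegative kernel. Its norm is continuous in $\ell$ and tends to $0$ as $\ell\to0$.

For $\ell=2$, let $f$ be the $L^2$-normalised multiple of $1_I\cos(\pi z/4)$. Jensen's inequality in Fourier variables gives
$$\langle G_\lambda f,f\rangle\ge e^{-\lambda\|f'\|_2^2}=e^{-\lambda\pi^2/16}>\Lambda .$$
So the norm equals $\Lambda$ for some $\ell\in(0,2)$. For this $\ell$ there is $\varphi\ge0$ with
$$\Lambda\varphi=1_IG_\lambda\varphi,\qquad\int\varphi=1 .$$

Let $p$ be the probability density proportional to $e^{-\sigma z/2}\varphi(z)$. The identity $g_\lambda(z+\sigma\lambda)=g_\lambda(z)e^{-\sigma z/2-\sigma^2\lambda/4}$ gives $(G_\lambda p)(z+\sigma\lambda)=(1-\lambda)p(z)$ on $I$. Therefore
$$(G_\lambda q)(z+\sigma\lambda)-(1-\lambda)q(z)$$
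equals a constant $m$ on $I$. It is at least $m$ for $z\ge\ell$, where $q=1$.

*Step 2: the value of $m$.* Let $W,W'$ be independent with density $G_{\lambda/2}p$. Integrating against $p$ and using $\int qp=\frac12$, we get
$$m=\mathbb P(W'-W\le\sigma\lambda)-\frac{1-\lambda}2=\frac\lambda2+\frac12\,\mathbb P(|W-W'|\le\sigma\lambda).$$
Chebyshev's inequality gives $\mathbb P(|W|\le4)\ge\frac34$. Split $[-4,4]$ into at most $9/(\sigma\lambda)$ intervals of length at most $\sigma\lambda$. By Cauchy–Schwarz, $W$ and $W'$ lie in the same interval with probability at least $\sigma\lambda/16$. This proves (1).

*Step 3: bounds on $\varphi$.* From now on $\lambda\le\frac12$. Let $n=\lceil1/\lambda\rceil$, so that $\Lambda^{-n}\le8$. Then $\varphi\le8G_{n\lambda}\varphi\le3$. Consequently
$$\varphi-G_\lambda\varphi=(1-\Lambda)\varphi\le3\lambda\quad\text{on }I. \tag{3}$$

Let $X$ have density $g_\lambda$, and choose an absolute constant $A$ with $\mathbb E(e^{|X|}-1)\le A\sqrt\lambda$. Put $f(x)=(1-e^{-x})_++A\sqrt\lambda\,H(x)$. For $x\ge0$,
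$$f(x)-G_\lambda f(x)=(e^\lambda-1)e^{-x}-\mathbb E(e^{X-x}-1)_++A\sqrt\lambda\,\mathbb P(X>x)\ge\lambda e^{-x}.$$
The inequality holds because, conditionally on $X>x$, the overshoot $X-x$ is stochastically dominated by $|X|$: the ratio of their densities is nonincreasing.

Thus $D=\varphi-3e^4f(\cdot+\ell)$ satisfies $D\le G_\lambda D$ on $I$ and $D\le0$ off $I$. Since $\sup G_\lambda1_I<1$, it follows that $D\le0$. Arguing likewise at the other endpoint, we obtain
$$\varphi(z)\le C\big(\operatorname{dist}(z,\mathbb R\setminus I)+\sqrt\lambda\big). \tag{4}$$

*Step 4: increments.* Let $v=|\varphi(\cdot+a)-\varphi|$. If $z$ or $z+a$ is outside $I$, then $v(z)\le B:=C(|a|+\sqrt\lambda)$ by (4). Otherwise $v(z)\le\Lambda^{-1}G_\lambda v(z)$. By induction, $v\le\Lambda^{-j}(B+G_{j\lambda}v)$ for all $j\ge0$. Taking $j=n$ gives $\|v\|_\infty\le8B+C\|v\|_2$.

Now $|e^{ia\xi}-1|^2\le C(1+a^2/\lambda)(1-e^{-\lambda\xi^2})$. So Plancherel's theorem and (3) give
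$$\|v\|_2^2\le C(1+a^2/\lambda)\,\langle\varphi-G_\lambda\varphi,\varphi\rangle\le C(\lambda+a^2).$$
This proves (2) for $\varphi$. It follows for $p$, which is $\varphi$ times a function that is uniformly bounded and uniformly Lipschitz on $[-2,2]$. ∎

## 4. Barriers on the graph

Let $K\ge1$. A *$K$-front with margin $\gamma$* is a smooth function $d$ on $M\times[t_0,t_1]$ such that

1. $|\partial_td|\le K$ and $|\nabla^jd|\le K$ for $1\le j\le4$;
2. $|\nabla d|=1$ wherever $|d|\le1/K$;
3. $\partial_td-\mathcal Ld\le K|d|-\gamma$ everywhere.

**Proposition 8.** There are $C_*,\eta_*>0$, depending only on $M,b,K$, with the following property. Assume (H) and $\eta\le\eta_*$. Let $d$ be a $K$-front with margin $C_*\eta$, and let $u$ be a $\lambda$-solution, $\lambda\in[0,1]$, for which $t_0$ is admissible. If $u(t_0)=1$ on $\{d(\cdot,t_0)\ge-3\sqrt\varepsilon\}$, then $u(t)=1$ on $\{d(\cdot,t)\ge3\sqrt\varepsilon\}$ for all admissible $t\in[t_0,t_1]$.

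The rest of this section is the proof. We may take $t_0=0$. Put
$$\kappa=\sqrt\varepsilon\,\eta,\qquad\sigma=C_*\kappa .$$
Constants $C$ depend only on $M,b,K$, and not on $C_*$. We choose $\eta_*$ last. In particular we may assume that $C_*\eta\le1$, so $\sigma\le\sqrt\varepsilon$, and that $\varepsilon$ and $\kappa$ are as small as needed. Condition 3 becomes
$$R:=\sqrt\varepsilon\,(\partial_td-\mathcal Ld)+\sigma\le K\sqrt\varepsilon\,|d|,\qquad\text{and also}\quad|R|\le C\sqrt\varepsilon. \tag{5}$$

Let $Z=d/\sqrt\varepsilon+\text{const}$ at a fixed time, and let $F$ be smooth. At a vertex $x$, write
$$F_j^*=\max_{1\le i\le j}\ \sup\big\{|F^{(i)}(z)|:\ |z-Z(x)|\le K\delta/\sqrt\varepsilon\big\}.$$
The chain rule gives $[F(Z)]_j\le C\varepsilon^{-j/2}F_j^*$. Hence (H) yields
$$\big|\varepsilon L[F(Z)]-|\nabla d|^2F''(Z)-\sqrt\varepsilon\,(\mathcal Ld)\,F'(Z)\big|\le C\theta\sqrt\varepsilon\,F_1^*+C\Big(\theta\delta+\frac{\delta^2}\varepsilon\Big)F_4^*. \tag{6}$$

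We distinguish two cases, according to which term attains the minimum in $\eta$.

### 4.1 The case $(\delta^2+\tau)\varepsilon^{-3/2}\le\delta/\varepsilon$

Here $\kappa=\varepsilon+\theta\sqrt\varepsilon+\delta^2/\varepsilon+\lambda$, so $\lambda$ is small. We use the explicit Allen–Cahn wave. Let $\omega=\sqrt{1-\sigma^2/4}$, $\ell=\pi/(2\omega)\in[1,2]$, and
$$Q(z)=c\int_{-\ell}^ze^{-\sigma y/2}\cos(\omega y)\,dy,$$
with $c$ chosen so that $Q(\ell)=1$. Then $Q''+\sigma Q'+Q$ is constant. Integrating it against $Q'$ over $[-\ell,\ell]$ gives
$$Q''+\sigma Q'+Q=\tfrac12+\sigma\int_{-\ell}^\ell(Q')^2\ge\tfrac12+\tfrac\sigma4 .$$
Let $q$ equal $Q$ on $[-\ell,\ell]$, $0$ to the left and $1$ to the right. Then $q$ is $C^1$ and nondecreasing, and $Q\le q$ on $[-\ell,\ell+1]$.

Put $Z=d/\sqrt\varepsilon$ and $a=K\delta/\sqrt\varepsilon\le K\sqrt\kappa\le1$. We claim that
$$\varepsilon(\partial_t-L)[q(Z)]\le q(Z)-\tfrac12-\tfrac\sigma4+C\kappa\qquad\text{wherever }Z>-\ell+a. \tag{7}$$
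Fix such a point $(x,t)$ and let $z_1=Z(x,t)$. If $z_1>3$, the left side vanishes and $q(z_1)=1$, so (7) holds.

Otherwise $|\nabla d(x,t)|=1$. Put $z_0=\min(z_1,\ell)$. For $|z-z_1|\le a$ we have $q(z)\ge Q(z-z_1+z_0)$, with equality at $z_1$. Since $L$ has range $\delta$, this implies $L[q(Z)]\ge L[Q(Z-z_1+z_0)]$ at $x$. Also $q'(z_1)=Q'(z_0)\ge0$. By (5) and (6), the left side of (7) is at most $-Q''(z_0)-\sigma Q'(z_0)+C\kappa$. This proves (7).

Now put $\alpha=q(-\ell+a)\le Ca^2\le C\kappa$ and
$$w=\Big(1-\frac\lambda2\Big)\frac{q(Z)-\alpha}{1-\alpha}.$$
Where $w>0$, (7) applies and gives $\varepsilon(\partial_t-L)w\le w-\frac12-\frac\sigma4+C\kappa$. For large $C_*$ this is at most $w-\frac12-\frac\lambda2$. Moreover $w\le1-\frac\lambda2$, and $u(0)=1$ where $w(0)>0$. So Lemma 6 applies. Where $Z\ge3$ we have $w=1-\frac\lambda2$, and hence $u=1$.

### 4.2 The case $\delta/\varepsilon<(\delta^2+\tau)\varepsilon^{-3/2}$

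Here $\kappa=\varepsilon+\theta\sqrt\varepsilon+\delta/\sqrt\varepsilon$. Since $\delta\le\sqrt\varepsilon$, this case forces $\tau>0$. Take $q$ and $\ell$ from Lemma 7, and define $\nu,\tilde q,\alpha$ as follows.

- If $\lambda\le\frac12$, define $\nu>0$ by $\nu(\nu+\sqrt\lambda)=\kappa$. Let $\tilde q=q*\zeta_\nu$, where $\zeta_\nu$ is a standard mollifier supported in $[-\nu,\nu]$. Let $\alpha=q(-\ell+2\nu)$. By (2), $\alpha\le C\kappa$.
- If $\lambda>\frac12$, let $\nu=\alpha=0$ and $\tilde q=q$.

In both cases $\tilde q=0$ on $(-\infty,-3]$, $\tilde q=1$ on $[3,\infty)$, and $\tilde q\le\alpha$ on $(-\infty,-\ell+\nu)$. Also, $\tilde q$ satisfies (1) for $z\ge-\ell+\nu$. Write $Z_n=d(\cdot,n\tau)/\sqrt\varepsilon$.

**Lemma 9 (one step).** If $(n+1)\tau\le t_1$, then on $V$,
$$P_\tau[\tilde q(Z_n)]\ge(G_\lambda\tilde q)(Z_{n+1}+\sigma\lambda)-C\kappa\lambda .$$

We first finish the proof of Proposition 8. It suffices to show that
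$$u_n\ge w_n:=\frac{\tilde q(Z_n)-\alpha}{1-\alpha}.$$
This holds for $n=0$. Assume it for $n$. Where $Z_{n+1}<-\ell+\nu$ we have $w_{n+1}\le0$, so there is nothing to prove. Elsewhere, Lemma 9 and (1) give
$$P_\tau u_n\ge(1-\lambda)w_{n+1}+\frac{\lambda}{1-\alpha}\Big(\frac12+\frac\sigma{32}-\alpha-C\kappa\Big)>(1-\lambda)w_{n+1}+\frac\lambda2$$
for large $C_*$. If $u_{n+1}<w_{n+1}$ at such a vertex, then $u_{n+1}<1$, so $\beta_{n+1}\ge0$. Then (SD) gives $P_\tau u_n\le(1-\lambda)w_{n+1}+\frac\lambda2$, a contradiction. It remains to prove the lemma.

*Proof of Lemma 9.* For $0\le s\le\lambda$ let
$$Z(x,s)=d(x,n\tau+\varepsilon s)/\sqrt\varepsilon+\sigma s .$$
Let $F(z,s)$ be smooth, and suppose that, with an absolute constant,
$$|F_z|+|F_{zz}|\le Cz^{-2}\qquad\text{for }|z|\ge4. \tag{8}$$
We claim that
$$(\partial_s-\varepsilon L)[F(Z,s)]\le F_s-F_{zz}+C\big(\kappa+\kappa F_1^*+\kappa^2F_4^*+\sqrt\kappa\,(F_z)_-\big). \tag{9}$$

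Since $\theta\sqrt\varepsilon\le\kappa$ and $\theta\delta+\delta^2/\varepsilon\le\kappa^2$, estimate (6) bounds the left side by
$$F_s-|\nabla d|^2F_{zz}+RF_z+C\kappa F_1^*+C\kappa^2F_4^* .$$
Where $|\nabla d|\ne1$ we have $|Z|\ge1/(2K\sqrt\varepsilon)$, so $|F_{zz}|\le C\varepsilon$ by (8). By (5) and (8),
$$RF_z\le K\varepsilon(|Z|+1)|F_z|+C\sqrt\varepsilon\,(F_z)_-\le C\varepsilon(1+F_1^*)+C\sqrt\varepsilon\,(F_z)_- .$$
As $\varepsilon\le\kappa$, this proves (9).

If the left side of (9) is at most $e(s)$ on $V$, then Duhamel's formula and the positivity of $P_t$ give
$$P_\tau[F(Z_n,0)]\ge F(Z_{n+1}+\sigma\lambda,\lambda)-\int_0^\lambda e(s)\,ds. \tag{10}$$

*The range $\lambda\le\frac12$.* Take $F(\cdot,s)=G_s\tilde q$. Then $F_s=F_{zz}$ and $0\le F_z\le C$. Condition (8) holds because $\tilde q'$ is a probability density supported in $[-3,3]$.

We have $F_z=p*\zeta_\nu*g_s$. Put any further derivatives on the wider of the two kernels, whose scale is $a_s=\max(\nu,\sqrt s)\le1$. A differentiated kernel has integral zero, so (2) gives
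$$F_4^*\le C(a_s+\sqrt\lambda)\,a_s^{-3}.$$
The integral of $(a_s+\sqrt\lambda)a_s^{-3}$ over $[0,\lambda]$ is at most $2\lambda/\nu^2$ if $\nu\ge\sqrt\lambda$, and at most $6\sqrt\lambda/\nu$ otherwise. In both cases it is at most
$$\frac{12\lambda}{\nu(\nu+\sqrt\lambda)}=\frac{12\lambda}\kappa .$$
So (10) holds with $\int_0^\lambda e\le C\kappa\lambda$, as required.

*The range $\lambda>\frac12$.* The function $q$ is an average of the steps $H(\cdot-y)$ with $|y|\le2$. It therefore suffices to prove the estimate for each such step, with error $C\kappa$.

Let $S_a(z)=a^{-1/2}\operatorname{sech}(z/\sqrt a)$. For $0<a\le t$ and $0\le j\le4$,
$$|\partial_z^jg_t|+|\partial_z^jG_{t-a}S_a|\le Ct^{-j/2}S_t. \tag{11}$$
To see this, scale to $t=1$. Put the derivatives on $S_a$ if $a\ge\frac12$, and on $g_{1-a}$ otherwise. The differentiated factor is $O(e^{-|z|})$, and the other factor has uniformly bounded integral against $e^{|z|}$. Note also that
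$$S_t(z')\le e\,S_t(z)\qquad\text{if }|z'-z|\le\sqrt t. \tag{12}$$

Let $A\ge K$ be a constant to be fixed. Put $s_0=A^2\kappa^2\le1$ and $\bar s=s+s_0$. Define
$$\psi(\cdot,s)=2\sqrt{s_0}\,G_sS_{s_0}+A\kappa^2\int_{s_0}^{\bar s}a^{-3/2}\,G_{\bar s-a}S_a\,da,$$
$$F(z,s)=(G_{\bar s}H)(z-y)-\psi(z-y,s).$$
Then
$$F_s-F_{zz}=-A\kappa^2\bar s^{-3/2}S_{\bar s}(z-y).$$
The coefficients in $\psi$ have total mass at most $2\sqrt{s_0}+2\kappa\le4\sqrt{s_0}$. So (11) gives, with constants independent of $A$,
$$|\partial_z^jF|\le C\bar s^{(1-j)/2}S_{\bar s}(z-y)\quad(1\le j\le4),\qquad(F_z)_-\le\frac{C\sqrt{s_0}}{\bar s},\qquad\psi\le C\sqrt{\frac{s_0}{\bar s}} .$$
In particular (8) holds. Since $K\delta/\sqrt\varepsilon\le A\kappa\le\sqrt{\bar s}$, (12) gives
$$F_4^*\le C\bar s^{-3/2}S_{\bar s}(Z-y),$$
again with $C$ independent of $A$.

Fix $A$ so large that $F_s-F_{zz}$ absorbs the term $C\kappa^2F_4^*$ in (9). We may then take
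$$e(s)=C\big(\kappa+\kappa\bar s^{-1/2}+\kappa^{3/2}\bar s^{-1}\big),\qquad\int_0^\lambda e\le C\kappa+C\kappa^{3/2}\log(2/\kappa^2)\le C\kappa .$$

It remains to compare $F$ with the step at $s=0$ and $s=\lambda$. For $\xi>0$,
$$(G_{s_0}H)(-\xi\sqrt{s_0})\le\tfrac12e^{-\xi^2/4}\le2\operatorname{sech}\xi ,$$
so $F(\cdot,0)\le H(\cdot-y)$. Since $\lambda>\frac12$, we also have $F(z,\lambda)\ge(G_\lambda H)(z-y)-C\kappa$. Now (10) completes the proof. ∎

## 5. Proofs of Theorems 2 and 3

We first record how to make fronts. Let $\bar d$ be the signed distance of a smooth family of regions on a compact time interval. Suppose that $\partial_t\bar d-\mathcal L\bar d\le-\gamma_0$ on the boundary, where $\gamma_0\ge0$.

Choose $r_0>0$ such that $\bar d$ is smooth on $\{|\bar d|<4r_0\}$. Let $\chi$ be smooth, odd and nondecreasing, equal to the identity on $[-2r_0,2r_0]$ and constant on $[3r_0,\infty)$. Then $d_0=\chi(\bar d)$ is smooth, and $|d_0|\ge c|\bar d|$ for some $c>0$. Since $\partial_td_0-\mathcal Ld_0$ is Lipschitz, for large $K$ we have
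$$\partial_td_0-\mathcal Ld_0\le K|d_0|-\gamma_0\quad\text{on }M. \tag{13}$$
After enlarging $K$, the function $d_0-\xi(t)$ satisfies conditions 1 and 2 for a $K$-front whenever $\xi$ is smooth, $|\xi|\le r_0/2$ and $|\xi'|\le1$.

*Proof of Theorem 2.* We may assume that $\eta$ is small, since otherwise the statement is vacuous for large $C$. Use (13) with $\gamma_0=0$. Let $\xi$ solve
$$\xi'=K\xi+C_*\eta,\qquad\xi(0)=4\eta .$$
Then $0\le\xi,\xi'\le C\eta$ on $[0,T]$. The function $d=d_0-\xi$ satisfies
$$\partial_td-\mathcal Ld\le K(|d_0|-\xi)-C_*\eta\le K|d|-C_*\eta ,$$
so it is a $K$-front with margin $C_*\eta$.

If $d(x,0)\ge-3\sqrt\varepsilon$, then $\bar d(x,0)\ge\eta$, so $u(x,0)=1$. Proposition 8 gives $u(x,t)=1$ whenever $\bar d(x,t)\ge\xi(T)+3\eta$. The same argument applies to $1-u$ and $-\bar d$. ∎

For Theorem 3 we use the set-theoretic description of level set flow. It is due to Ilmanen, and is developed on manifolds with a transport term by Hershkovits and White [10, §§7, 8, 11].

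A *strong barrier* is a smooth family of compact regions $D(t)$, $t\in[t_0,t_1]\subset[0,\infty)$, whose signed distance satisfies $\partial_t\bar d<\mathcal L\bar d$ on $\partial D(t)$. A closed set $Y\subset M\times[0,\infty)$ is a *weak set flow* if every strong barrier that is disjoint from $Y$ at time $t_0$ stays disjoint from $Y$. The level set flow $\mathcal F(A)$ is the largest weak set flow whose time-zero slice is contained in $A$.

*Proof of Theorem 3.* Let $Y$ be the closed set of subsequential limits of points $(x_j,t_j)$ with $u^j(x_j,t_j)<1$. On any compact set disjoint from $Y$, we have $u^j=1$ for large $j$. So for the first assertion it suffices to show that $Y$ is a weak set flow with $Y(0)\subset M\setminus\Omega$.

Let $D$ be a strong barrier on $[t_0,t_1]$, and prolong it slightly beyond $t_1$. Then (13) holds with some $\gamma_0>0$. (If $D(t)=M$, take $d_0\equiv1$.) For a small constant $a>0$, the function $d_0+a$ is a $K$-front with margin $\gamma_0/2$, and this margin exceeds $C_*\eta_j$ for large $j$.

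Let $s_j$ be the first admissible time with $s_j\ge t_0$; then $s_j\to t_0$. Suppose that

(∗) $u^j(s_j)=1$ on a fixed neighbourhood of $D(t_0)$ for all large $j$.

If $a$ is small enough, Proposition 8 applies from time $s_j$ for all large $j$. It gives $u^j=1$ on $\{d_0\ge-a/2\}$ from time $s_j$ until beyond $t_1$. Hence $D(t)\cap Y(t)=\emptyset$ for $t_0<t\le t_1$. If $t_0=0$, then $s_j=0$, and this also holds at $t=0$.

Condition (∗) holds whenever $D(t_0)\cap Y(t_0)=\emptyset$. So $Y$ is a weak set flow. Next let $x\in\Omega$. A small geodesic ball about $x$, contained in $\Omega$ and shrinking fast enough, is a strong barrier on a short interval $[0,t_1]$. It satisfies (∗), so $x\notin Y(0)$.

The second assertion follows by applying the same argument to $1-u^j$ and $M\setminus\overline\Omega$. ∎

## 6. Random geometric graphs

Let $M$ be a closed connected smooth $k$-dimensional submanifold of Euclidean space. Let $V$ consist of $N$ independent samples from a smooth positive density $\rho$. Let $J:[0,\infty)\to[0,\infty)$ be nonincreasing, zero on $(1,\infty)$, and not almost everywhere zero. Put
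$$\omega_{xy}=J(|x-y|/h),\qquad c_0=\int_{\mathbb R^k}J(|w|)\,dw,\qquad c_2=\int_{\mathbb R^k}J(|w|)\,w_1^2\,dw .$$
For $r\in[0,1]$ define
$$Lf(x)=\Big(\frac{c_0}{m_0(x)}\Big)^r\frac{2}{c_2Nh^{k+2}}\sum_{y\ne x}\omega_{xy}(f(y)-f(x)),\qquad m_0(x)=\frac1{Nh^k}\sum_{y\ne x}\omega_{xy}.$$
Thus $-L$ is a constant multiple of the graph Laplacian of [1]. Let
$$\mathcal Lf=\rho^{-1-r}\operatorname{div}(\rho^2\nabla f).$$
This has the form required in Section 1.3 once the metric is multiplied by $\rho^{r-1}$. That change affects (H) only through constant factors in $\theta$ and $\delta$. For $r=1$ the limiting motion is the $\rho^2$-weighted mean curvature flow of [11].

The next lemma is the standard pointwise consistency calculation, arranged so that it holds for all $f$ at once.

**Lemma 10.** If $\vartheta=h+\sqrt{\log N/(Nh^{k+2})}$ is small enough, then $L$ is $(C\vartheta,Ch)$-consistent with probability at least $1-N^{-2}$.

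*Proof.* For $0\le j\le3$ let
$$m_j(x)=\frac1{Nh^k}\sum_{y\ne x}\omega_{xy}\Big(\frac{\exp_x^{-1}y}{h}\Big)^{\otimes j}.$$
Only points within geodesic distance $2h$ contribute. Conditionally on the sample point $x$, each component is a sum of independent terms bounded by $C/(Nh^k)$, with total variance at most $C/(Nh^k)$. By Bernstein's inequality and a union bound, with probability at least $1-N^{-2}$ all these sums are within $C\sqrt{\log N/(Nh^k)}\le Ch\vartheta$ of their conditional means.

In normal coordinates $v$ with $|v|\le2h$, the volume element is $1+O(h^2)$, and
$$(1-Ch^2)|v|\le|\exp_xv-x|\le|v| .$$
Since $J$ is monotone, replacing $J(|\exp_xv-x|/h)$ by $J(|v|/h)$ costs $O(h^{k+2})$ in $L^1(dv)$. Expanding $\rho$, we obtain
$$m_j(x)=\int J(|w|)\,w^{\otimes j}\big(\rho(x)+h\nabla\rho(x)\cdot w\big)\,dw+O(h\vartheta).$$
Up to $O(h\vartheta)$, this gives $m_0=c_0\rho$, $m_1=hc_2\nabla\rho$ and $m_2=c_2\rho\,\mathrm{Id}$. It also gives $m_3=O(h)$.

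Taylor's formula along geodesics now yields
$$\frac{2}{c_2Nh^{k+2}}\sum_{y\ne x}\omega_{xy}(f(y)-f(x))=\frac2{c_2}\sum_{j=1}^3\frac{h^{j-2}}{j!}\,m_j\cdot\nabla^jf+O(h^2[f]_4),$$
with seminorms taken on $\overline B(x,2h)$. The right side equals
$$2\nabla\rho\cdot\nabla f+\rho\operatorname{div}\nabla f+O\big(\vartheta[f]_1+h\vartheta[f]_2+h^2[f]_4\big).$$
Multiplying by $(c_0/m_0)^r=\rho^{-r}+O(h\vartheta)$ proves (H). ∎

*Proof of Corollary 4.* By Lemma 10 and the Borel–Cantelli lemma, almost surely (H) holds for all large $N$, with
$$\eta\le C\Big(\sqrt\varepsilon+\frac h\varepsilon+\sqrt{\frac{\log N}{Nh^{k+2}}}\Big).$$
Both assertions follow from Theorems 2 and 3. ∎

## 7. Proof of Proposition 5

The mechanism is the lattice pinning studied in [12]. Let $M=\mathbb R/\mathbb Z$, let $1/h$ be an even integer, and let $V=h(\mathbb Z+\frac12)/\mathbb Z$. Join neighbouring points, and give the edge with midpoint $x$ the weight $e^{\sin2\pi x}$. Let $-L$ be $2h^{-2}$ times the random walk Laplacian. Then
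$$L=L^0+b_hD_h,\qquad b_h(x)=2\pi\cos2\pi x+O(h^2),$$
where $L^0$ and $D_h$ are the centred second and first difference quotients. So (H) holds with $b=2\pi\cos2\pi x$, $\theta=0$ and $\delta=Ch$.

Take $\Omega_0=(0,\frac12)$. Under the smooth flow its endpoints move with velocity $-b$, which is nonzero. Let $\varepsilon=c_1h$, for a small constant $c_1$ chosen below. For Allen–Cahn flow,
$$\eta\le\sqrt\varepsilon+\delta^2\varepsilon^{-3/2}=O(\sqrt h).$$
By Theorem 2 it converges to this nonstationary flow.

Now consider MBO with $\tau=c_1h$ and $h\le c_1$, so that $\tau\ge h^2$. Put $f=2\cdot1_{\Omega_0}-1$ and $P_s^0=e^{sL^0}$. Let $X_s$ be the walk on $h\mathbb Z$ generated by $L^0$, started at $0$. Its law is symmetric and unimodal with variance $2s$. It satisfies $\mathbb P(X_s=0)\le Ch/\sqrt s$, and $\mathbb P(X_s=0)\ge ch/\sqrt s$ for $s\ge h^2$.

Unimodality gives $\|D_hP_s^0f\|_\infty\le C/\sqrt s$. By Duhamel's formula,
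$$\|P_\tau f-P_\tau^0f\|_\infty\le C\sqrt\tau .$$
For $x\in V\cap(0,\frac14]$, symmetry and Chebyshev's inequality give
$$P_\tau^0f(x)\ge\mathbb E\operatorname{sgn}(x+X_\tau)-2\,\mathbb P\big(|X_\tau|\ge\tfrac14\big)\ge\frac{ch}{\sqrt\tau}-64\tau .$$
The symmetries of $f$ and $P^0_\tau$ give the same lower bound for $fP^0_\tau f$ at every vertex. Hence
$$fP_\tau f\ge\frac{ch}{\sqrt\tau}-64\tau-C\sqrt\tau>0\quad\text{on }V$$
when $c_1$ is small. Thresholding therefore returns $1_{\Omega_0}$ at every step. ∎
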